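# On Optimally Sparse Triangulations of 3-Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A triangulation of a 3-manifold is globally sparse if its dual graph has small treewidth, and locally sparse if its edges have small valence. We show that optimal local sparsity costs only a constant factor in size and in treewidth. Given a triangulation of a closed 3-manifold with $n$ tetrahedra and a tree decomposition of width $w$, we construct in linear time a simplicial triangulation with $O(n)$ tetrahedra and treewidth $O(w+1)$ in which every edge has valence five or six. Moreover, no triangle contains two edges of valence six. In particular, every closed 3-manifold, orientable or not, has a tetrahedrally close-packed triangulation. This improves a theorem of Huszár and Maria, who obtained valence nine with polylogarithmic losses in size and treewidth.

## 1 Introduction

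Many hard problems on 3-manifolds become tractable on a triangulation $\mathscr T$ whose dual graph $\Gamma(\mathscr T)$ has small treewidth [3], although some manifolds have no such triangulation [11]. A second, local measure of sparsity is the *valence* of an edge, the number of tetrahedra around it. It is natural to ask how far the valences can be lowered without harming the treewidth.

Huszár and Maria [10], building on a construction of Frick [8], gave the first answer. Suppose that $\mathscr T$ has $n$ tetrahedra, treewidth $t$ and maximum valence $\Delta$. Their quasi-linear-time algorithm returns a triangulation with valences at most nine, $O(n\log^{5.32}\Delta)$ tetrahedra and treewidth $O((t+1)\log^{5.17}\Delta)$.

More is known if the treewidth is ignored. Brady, McCammond and Meier [2], following Cooper and Thurston [4], showed that every closed orientable 3-manifold has a triangulation with valences in $\{4,5,6\}$. Manin and Weinberger [15] showed that bounded vertex degrees can be achieved with $O(n)$ tetrahedra. For a recent retriangulation result about twin-width, see [1].

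We optimize valence, size and treewidth at once. A simplicial triangulation is *tetrahedrally close-packed* (TCP) if all edges have valence five or six and no triangle has two edges of valence six. These are the Frank–Kasper structures of crystallography [7, 16].

**Theorem 1.** *There is a linear-time algorithm that takes a triangulation $\mathscr T$ of a closed 3-manifold $\mathscr M$ with $n$ tetrahedra, together with a tree decomposition of $\Gamma(\mathscr T)$ of width $w$, and returns a TCP triangulation $\mathscr T^*$ of $\mathscr M$ with*
$$|\mathscr T^*|=O(n)\qquad\text{and}\qquad \operatorname{tw}(\Gamma(\mathscr T^*))=O(w+1).$$
*Every vertex of $\mathscr T^*$ has 12, 14 or 15 neighbors.*

The bounds on size and treewidth are optimal up to constant factors, since $\mathscr T$ may already minimize either quantity. The number six is optimal too: only finitely many simplicial triangulations have all valences at most five [17].

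A TCP triangulation has only four possible vertex links, with 12, 14, 15 and 16 vertices [7]. Hence we obtain the following.

**Corollary 2.** *Every closed 3-manifold has a TCP triangulation with at most three types of vertex link.*

TCP triangulations were known for particular manifolds [14, 16]. To our knowledge, it was open even whether valence four can be omitted from the theorem of [2]. By contrast, exchanging the roles of five and six in the definition of TCP forces a word-hyperbolic fundamental group [5].

**Remark.** Unlike the algorithm of [10], Theorem 1 takes a tree decomposition as input. One of width at most $2t+1$ can be found in time $2^{O(t)}n$ [13], and one of width $O(t\sqrt{\log t})$ in polynomial time [6]. We do not know whether treewidth $O(t+1)$ can be reached in polynomial time from $\mathscr T$ alone. Our constants are absolute but very large.

From $\mathscr T$ alone we can do the following in linear time. Part (a) already improves the size, treewidth and running time in [10].

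**Theorem 3.** *Given only $\mathscr T$, with $n,t,\Delta$ as above, one can construct in $O(n)$ time triangulations of $\mathscr M$ with $O(n)$ tetrahedra that*

*(a) have valences at most nine and treewidth $O((t+1)\log 2\Delta)$, or*

*(b) are TCP and have treewidth $O((t+1)\log 2\Delta\cdot\log 2n)$.*

Finally, passing from a triangulation to its induced Heegaard diagram takes linear time and increases size and treewidth by at most constant factors [10, Theorem 1]. This gives the following.

**Corollary 4.** *If $\mathscr M$ is orientable, the input of Theorem 1 yields in linear time a Heegaard diagram of size $O(n)$ and treewidth $O(w+1)$ in which every $\alpha$-curve has five or six crossings and every $\beta$-curve has three.*

The proof has three steps. Section 3 bounds the vertex degrees. Section 4 builds a Euclidean structure on $\mathscr M$ that is singular only along a link. Section 5 fills the flat part with a periodic TCP triangulation and repairs it near the link. The plan of repairing a regular structure along a link comes from [2, 4], where the structure is supplied by universal links (see [9]). We use a local construction instead, which controls size and treewidth and needs no orientation.

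## 2 Preliminaries

Throughout, *bounded* means bounded by an absolute constant.

### 2.1 Graphs and treewidth

A *tree decomposition* of a graph $G$ assigns a *bag* of vertices to each node of a tree. Each edge must lie in a bag, and the bags containing a given vertex must form a nonempty subtree. The *width* is the largest bag size minus one, and $\operatorname{tw}(G)$ is the least possible width.

A system of *footprints* for a graph $H$ in $G$ assigns to each $x\in V(H)$ a nonempty connected set $N(x)\subseteq V(G)$, so that $N(x)\cup N(y)$ is connected for every edge $xy$. Its *congestion* is the largest number of footprints containing one vertex.

**Lemma 5.** *If $H$ has footprints in $G$ of congestion $c$, then $\operatorname{tw}(H)+1\le c(\operatorname{tw}(G)+1)$.*

*Proof.* Replace each bag $B$ by $\{x: N(x)\cap B\neq\emptyset\}$. The bags meeting a connected set form a subtree. The subtrees of adjacent vertices intersect, because their footprints share a vertex or are joined by an edge. ∎

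Call $H$ *local over* $G$ if $G$ has bounded degree and some map $V(H)\to V(G)$ with bounded fibers sends adjacent vertices to vertices at bounded distance. Using balls as footprints, we then get $|V(H)|=O(|V(G)|)$ and $\operatorname{tw}(H)=O(\operatorname{tw}(G)+1)$.

### 2.2 Triangulations of 3-manifolds and spheres

**Triangulations.** As in [10], a triangulation consists of tetrahedra with their triangles glued in pairs. It need not be simplicial, but its second barycentric subdivision is. Valences and degrees are counted with multiplicity. The dual graph has a node for each tetrahedron and an edge for each gluing, and its treewidth is the *treewidth of the triangulation*. If the vertex degrees are bounded, then the dual graph, the 1-skeleton, and those of the barycentric subdivision are all local over one another.

**Dual cells.** The dual cell decomposition of $\mathscr T$ has 1-skeleton $\Gamma(\mathscr T)$, a polygon for each edge of $\mathscr T$, and a ball for each vertex. Its 2-skeleton is the *spine*. We always consider polygons and balls before their boundary identifications are made.

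**Contractible edges.** An edge of a simplicial 2-sphere is *contractible* if every 3-cycle through it bounds a triangle. Contracting it gives a simplicial sphere again, except that the boundary of a tetrahedron becomes a *doubled triangle*. The following count is proved in Appendix A.

**Lemma 6.** *In a simplicial 2-sphere, at least half of the vertices lie on a contractible edge whose ends both have degree less than 144.*

## 3 Retriangulating with bounded degree and controlled treewidth

**Theorem 7.** *From the input of Theorem 1 one can construct in linear time a simplicial triangulation of $\mathscr M$ with bounded vertex degrees, $O(n)$ tetrahedra and treewidth $O(w+1)$.*

**Overall strategy.** Put $k=w+1\le n$. We cut $\mathscr M$ into $O(n/k)$ pieces of complexity $O(k)$, arranged in a tree. Within a piece we then need to control only the number of tetrahedra.

**Lemma 8.** *One can compute in linear time a tree $\tau$ with $O(n/k)$ nodes and maximum degree at most three, and a map $f\colon V(\Gamma(\mathscr T))\to V(\tau)$ with fibers of size at most $k$, such that each edge of $\tau$ separates $f(u)$ from $f(v)$ for at most $4k$ edges $uv$ of $\Gamma(\mathscr T)$.*

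*Proof.* For each tetrahedron $\sigma$, attach a marked leaf with bag $\{\sigma\}$ to a node whose bag contains $\sigma$. Split nodes to make the tree rooted and binary; the bags need not actually be copied. If a tree edge separates the marked leaves of two adjacent tetrahedra, then one of them lies in the bags at both ends of that edge. This accounts for at most $4k$ edges of $\Gamma(\mathscr T)$.

Working upwards, select a node whenever its subtree has at least $k$ marked leaves outside the subtrees of previously selected nodes. At most $n/k$ nodes are selected. Select also the root and all lowest common ancestors of selected nodes, for a total of $O(n/k)$. Each component of unselected nodes now has fewer than $k$ marked leaves and at most two neighbors. Contract these components to obtain $\tau$, and let $f(\sigma)$ be the image of the marked leaf of $\sigma$. ∎

The existence of a linear-size filling in the next lemma is known from [15], by hyperbolic geometry. We give a combinatorial proof in the spirit of Kirkpatrick's hierarchy [12].

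**Lemma 9.** *A simplicial 2-sphere $S$ with $m$ vertices and bounded degrees extends, in $O(m)$ time, to a triangulated ball with $O(m)$ tetrahedra and bounded degrees. The 1-skeleton of the ball has footprints in that of $S$ of congestion $O(\log m)$, with $N(u)=\{u\}$ for the vertices $u$ of $S$.*

*Proof.* Put $S_0=S$. While $S_i$ has more than four vertices, greedily choose a maximal family of edges as in Lemma 6 at pairwise distance at least four. Contract them to obtain $S_{i+1}$. A merged vertex has degree less than 288 and no other degree increases, so the degrees are bounded uniformly in $i$. Each round therefore removes a fixed fraction of the vertices. There are $O(\log m)$ rounds, and the spheres have total size $O(m)$.

Build the ball from the outside in. In round $i$, attach a collar $S_i\times[0,1]$, cutting each prism into three tetrahedra by means of a vertex order. On its inner side, for each chosen edge $uv$, attach the tetrahedra $u*\sigma$, where $\sigma$ runs over the triangles containing $v$ but not $u$. They form a ball attached along the star of $v$, and the inner boundary becomes $S_{i+1}$. Fill the last sphere with one tetrahedron. Each vertex takes part in at most two rounds, so its degree is bounded.

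As the footprint of the inner copy of $u\in S_i$, take the set of vertices of $S$ having the same image in $S_{i+1}$ as $u$. Each round adds at most two to the congestion. ∎

*Proof of Theorem 7.* We subdivide the dual cell decomposition and label its cells by nodes and edges of $\tau$.

*1-cells.* Label each 0-cell $u$ by $f(u)$. On each 1-cell $uv$, insert one new 0-cell for each edge of the path from $f(u)$ to $f(v)$, in order, and label it by that edge. Label the resulting segments by the nodes of the path.

*2-cells.* The boundary of a polygon traces a closed walk in $\tau$. Unless it is constant, this walk crosses some edge and immediately returns. Join the two corresponding new 0-cells by a chord labeled by that edge, cancel these two steps, and repeat. The chords are disjoint. All segments on the boundary of a resulting subpolygon carry the same node, which becomes its label.

*3-cells.* On the boundary of a ball the chords form disjoint simple closed curves, each with a constant label. Span them by disjoint disks with the same labels. The disks cut the ball into smaller balls, one for each complementary region of the curves. All subpolygons of a region carry the same node, which labels the smaller ball.

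Each label occurs on at most $4k$ of the 0-cells. Each 0-cell is a corner of at most nine polygons and six balls. A cell and its corners have equal or incident labels, and $\tau$ has degree at most three. Hence the cells with any given label have $O(k)$ corners in total.

Triangulate each polygon by a zigzag of diagonals, or by coning if it has at most two sides. Subdivide the 2-skeleton barycentrically twice. The boundary of each ball is now a simplicial sphere of bounded degree, with size proportional to its number of corners. Fill it by Lemma 9. A vertex occurs at most six times on these spheres, so degrees stay bounded. Two further barycentric subdivisions make the result simplicial.

Let each tetrahedron inherit the node labeling its ball. Each node receives $O(k)$ tetrahedra, giving $O(n)$ in all. Adjacent tetrahedra receive equal or adjacent nodes. Root $\tau$, and let the bag at a node consist of its own tetrahedra and those of its parent. This is a tree decomposition of width $O(k)$. Each step takes time linear in the number of cells it handles. ∎

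## 4 From triangulations to box structures

For $j\in\{1,2,3\}$, let $C_j$ be the flat cone of angle $j\pi$, made of $2j$ coordinate quadrants. Consider a manifold glued from finitely many congruent axis-parallel squares or cubes of rational side length. We require the gluing isometries to preserve each coordinate direction up to sign.

- Such a surface is *boxed* if its interior is locally modeled on the cones $C_j$, with directions $x$ and $y$. A *straight curve* is a closed geodesic in direction $x$ or $y$ that avoids the cone points. Boundary components must be straight.
- Such a 3-manifold is *boxed* if it is locally modeled on $C_j\times\mathbb R$, where the last factor has any of the three directions. At the boundary the model is $C_j\times[0,\infty)$, with last direction $z$.

The singular set of a closed boxed 3-manifold is thus a link, with cone angles $\pi$ and $3\pi$. All lengths and positions below are rational, so finitely many pieces can always be subdivided into cubes of a common size.

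**Theorem 10.** *A simplicial triangulation $\mathscr K$ of $\mathscr M$ with bounded degrees can be converted in linear time into a box structure on $\mathscr M$ whose graph of adjacent cubes is local over $\Gamma(\mathscr K)$.*

We start from a Heegaard surface and attach handles. The main work lies in the 3-handles.

### 4.1 Attaching handles

**Lemma 11.** *Let $F$ be a closed boxed surface with disjoint two-sided straight curves $\gamma_i$, and let $D_i$ be a boxed disk with boundary $\gamma_i$. Let $F'$ be obtained by cutting $F$ along each $\gamma_i$ and closing both sides with copies of $D_i$. Then a thickening of $F$, with 2-handles attached on one side along the $\gamma_i$, has a box structure with boundary $F\sqcup F'$.*

*Proof.* Glue $F\times[0,1]$ and $F'\times[0,1]$ at height zero as follows. Identify each piece of the cut surface $F$ with its copy in $F'$, and identify the two copies of each $D_i$ with each other. Three half-spaces meet along each $\gamma_i$, forming $C_3\times\mathbb R$. Elsewhere two copies of $C_j\times[0,\infty)$ form $C_j\times\mathbb R$. The result is a regular neighborhood of $F\cup\bigcup_i D_i$. ∎

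Call a boxed sphere *fillable* if it bounds a boxed 3-ball. For boxed disks with a common boundary circle, write $D\sim D'$ if $D\cup D'$ is fillable. A *mirror* of a boxed sphere is a straight curve that is the fixed set of a direction-preserving isometric reflection.

**Lemma 12.**

1. *A sphere with a mirror is fillable.*
2. *The relation $\sim$ is an equivalence relation.*
3. *Inserting a flat product annulus along a straight curve preserves fillability.*

*Proof.* (1) Let $\rho$ be the reflection of the sphere $S$. In $S\times[0,1]$ identify $(p,0)$ with $(\rho p,0)$. This is a boxed ball, with cone angle $\pi$ along the mirror.

(2) Symmetry is clear, and reflexivity follows from (1). Lemma 11 gives a boxed thrice-punctured 3-sphere bounded by $D_1\cup D_2$, $D_2\cup D_3$ and $D_1\cup D_3$. Filling the first two spheres fills the third.

(3) If $A$ is a product annulus, then $D\cup A\sim D$, because the core of $A$ is a mirror of their union. Now use (2). ∎

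### 4.2 Rotating caps

Let $Y$ be a plane metric tree of total length $L/2$ with vertices of degree one or three. Walking around $Y$ defines a map $\mathbb R/L\mathbb Z\to Y$. Use it to glue the top of $(\mathbb R/L\mathbb Z)\times[0,1]$ onto $Y$, giving the circle direction $x$ and the interval direction $y$. The result is a boxed disk $D(Y)$. Its cone angles are $\pi$ at the leaves of $Y$ and $3\pi$ at the branch points.

If $Y$ is a segment, we call the disk a *cap* and allow any height. Let $H_m$ be the cap of height one whose cone points lie above $m\pm L/4$. The reflection $s\mapsto 2m-s$ extends to $H_m$ and fixes no cone point.

A *half-cap* is a rectangle $[-\ell,\ell]\times[0,h]$ with $(s,h)$ and $(-s,h)$ identified. Its boundary consists of an $x$-arc and a $y$-arc. Two half-caps of equal height form a cap when glued along their $y$-arcs, either directly or with a rectangle between them. In particular, any two distinct points of the circle are joined by a $y$-arc in some cap.

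The next lemma is the key to this section. It also holds with $x$ and $y$ exchanged.

**Lemma 13.** *Any two caps with the same boundary circle are equivalent.*

*Proof.* Heights are irrelevant by Lemma 12. Fix an integer $N\ge5$. For $a\in\{1,2\}$, let $W_a$ be a path of length $a(N-2)$ with two teeth of length $a$ on its lower side, each attached at distance $a$ from an end. The walk around $W_a$ has length $a(N+2)$ below and $a(N-2)$ above.

We concatenate these trees from left to right. Every walk starts at the left end of the path and follows the lower side first. Both $D(W_1W_1W_1)$ and $D(W_2W_1)$ have boundary $\mathbb R/6N\mathbb Z$. With $m=3(N+2)/2$, we claim that
$$H_m\sim D(W_1W_1W_1)\sim D(W_2W_1)\sim H_{m+1}.$$

*First equivalence.* Both disks are symmetric under $s\mapsto 2m-s$, with no cone point fixed. Their union therefore has a mirror.

*Second equivalence.* The trees $W_1W_1$ and $W_2$ have the same lower length and the same upper length, and each is left–right symmetric about a point interior to an edge. So $D(W_1W_1)\cup D(W_2)$ has a mirror. In each tree, take the point of the path at distance $1/2$ from its right end. These points lie above the same two points of the boundary circle, and so lie on one straight curve in direction $y$. It cuts the sphere into a left disk $E$ and a right disk $E'$, and $E\sim E'$.

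Now append $W_1$ on the right of both trees. The same curve cuts the new sphere into $E$ and a disk $E''$. Each of $E'$ and $E''$ consists of two identical halves glued along an $x$-arc. These two arcs form a mirror of $E'\cup E''$. Hence $E\sim E'\sim E''$, as required.

*Third equivalence.* The sphere $D(W_1W_1)\cup H_{N+2}$, glued along $\mathbb R/4N\mathbb Z$, has a left–right mirror. Tile it by small squares so that the mirror consists of edges. Its left half is then a union of closed strips running in direction $y$. Doubling the width of each of these strips preserves fillability, by Lemma 12(3).

This stretches the left half by a factor of two in direction $x$. It turns $D(W_1W_1)$ into $D(W_2W_1)$. The other disk remains a union of two half-caps, so it is a cap. Its left cone point moves from position $(N+2)-N=2$ to position $4$. It is therefore $H_{4+6N/4}=H_{m+1}$. This proves the claim.

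Scaling and rotating the circle gives $H_s\sim H_{s+L/(6N)}$ for all $s$, all $L$ and all $N\ge5$. These rotations generate all rational rotations. ∎

### 4.3 Filling spheres and the proof of Theorem 10

Let $S$ be a simplicial 2-sphere or a doubled triangle. Give the edges of its cubic dual graph arbitrary positive lengths and direction $x$, and glue a cap into each face. We call the resulting boxed sphere a *model* of $S$.

**Lemma 14.** *Every model is fillable.*

*Proof.* A curve just inside a cap and parallel to its boundary is straight and bounds a smaller cap. By Lemmas 12 and 13, we may therefore choose the caps freely. We induct on the number of triangles of $S$.

The dual graph of the doubled triangle consists of two vertices joined by three edges. Reversing all three edges induces a reflection of each face boundary. Choose the cap $H_m$ belonging to that reflection in each face. The model then has a mirror.

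Otherwise, Lemma 6 provides a contractible edge $ab$, lying in triangles $abc$ and $abd$. Let $p_1,p_2,p_3,p_4$ be the midpoints of the edges dual to $ac,cb,bd,da$. In the faces dual to $c,b,d,a$, choose caps of height one containing $y$-arcs $p_1p_2$, $p_2p_3$, $p_3p_4$, $p_4p_1$, respectively. These four arcs have equal length and form a straight curve $\gamma$. It cuts the model into a disk $E_1$, containing the edge dual to $ab$, and a disk $E_2$.

With $x$ and $y$ exchanged, $\gamma$ bounds a cap $H'$ containing $x$-arcs $p_1p_4$ and $p_2p_3$. It also bounds a cap $H''$ containing $x$-arcs $p_1p_2$ and $p_3p_4$. In $E_1\cup H'$, the two arcs complete the dual graph of a doubled triangle. In $E_2\cup H''$, they complete the dual graph of $S/ab$.

Each new face consists of two half-caps, possibly with a rectangle between them, and so is a cap. Both spheres are thus models, and they are fillable by induction. Lemma 13 now gives $E_1\sim H'\sim H''\sim E_2$. ∎

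*Proof of Theorem 10.* Take the Heegaard diagram induced by $\mathscr K$ (see [10, Section 3]; no orientation is needed). Its surface $F$ bounds a regular neighborhood of the 1-skeleton. It has an $\alpha$-curve around each edge and a $\beta$-curve in each triangle. The complementary regions are hexagons, one for each corner of a tetrahedron.

Tile $F$ dually, with one unit square at each crossing, so that the $\alpha$-curves have direction $x$ and the $\beta$-curves direction $y$. Then $F$ is boxed, with cone angles $3\pi$, and all these curves are straight and two-sided. The edges of direction $x$ form the dual graphs of the vertex links of $\mathscr K$. The edges of direction $y$ form one copy of $K_4$ for each tetrahedron.

Apply Lemma 11 once to the $\alpha$-curves and once to the $\beta$-curves. Use caps of height one with a cone point above a crossing. Gluing the two results along $F$ gives $\mathscr M$ with one ball removed for each vertex and each tetrahedron. The boundary spheres are models of the vertex links and, with $x$ and $y$ exchanged, of the boundary of a tetrahedron. Fill them by Lemma 14.

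Since the degrees are bounded, only finitely many models can occur. Fix their fillings and a common cube size once and for all. Each vertex and each tetrahedron of $\mathscr K$ then contributes a bounded number of cubes, found by table lookup. Adjacent cubes come from faces of a common tetrahedron. ∎

## 5 From box structures to TCP triangulations

**Theorem 15.** *A closed boxed 3-manifold can be converted in linear time into a TCP triangulation of the same manifold, with vertex degrees in $\{12,14,15\}$, whose dual graph is local over the graph of adjacent cubes.*

Square–triangle tilings of the plane are a classical source of layered TCP structures [7, 16]. We use a combinatorial version that allows curvature of both signs.

### 5.1 Layered triangulations

**Patterns.** Consider a locally finite tiling of a topological plane by triangles and squares, any two of which meet in at most a vertex or an edge. Each tile colors its own sides with $0$ and $1$: a triangle uses a single color, and a square alternates. An edge that receives two different colors is a *wall*. The tiling is a *pattern* if walls occur only between squares and
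$$2a+3b-c\in\{10,12\}\tag{1}$$
at every vertex, where $a$, $b$ and $c$ count the incident triangles, squares and walls.

**The cross-section.** From a pattern $P$ we draw a plane graph $Q$ with colored edges.

1. In each triangular tile, draw a *small triangle* of the tile's color, with one corner pointing at each side. Call these corners *tips*.
2. In each square tile, draw a *quadrilateral*. On each of its sides erect a small triangle whose tip points at the corresponding side of the tile, and give it that side's color.
3. Two tips face each other across each edge of $P$. At a wall, identify them. Otherwise join them by an edge of the opposite color, called a *bridge*.

Every vertex of $Q$ lies on exactly one small triangle or bridge of each color. Around each vertex of $P$ there remains a *large face*. Its sides alternate in color, and there are $a+2b+(a+b-c)$ of them. By (1) it is a $2q$-gon with $q\in\{5,6\}$.

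**The triangulation $\mathscr L(P)$.** Regard each face of $Q$ as the section at height one of a polyhedron between heights zero and two, in which edges of color $i$ shrink to points at height $2i$. Small triangles and quadrilaterals give tetrahedra, and a large face gives a $q$-gonal antiprism. Glue these polyhedra along their lateral triangles as $Q$ prescribes.

The resulting slab is $\mathbb R^2\times[0,2]$ with some disjoint arcs and disks collapsed at its ends. At height $2i$, each quadrilateral together with its two triangles of color $i$ collapses to a segment. Every other small triangle or bridge of color $i$ collapses to a point. Each collapse is the limit of an isotopy supported near the collapsed set. So the slab is homeomorphic to $\mathbb R^2\times[0,2]$, preserving heights.

Stack copies of the slab by reflection in its ends. Cone each antiprism from its center. The two pyramids on a common horizontal $q$-gon form a bipyramid, which we split into $q$ tetrahedra around the segment joining their apices. This defines a triangulation $\mathscr L(P)$ of $\mathbb R^2\times\mathbb R$. The color-preserving symmetries of $P$ act on it, as does vertical translation by four.

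**Lemma 16.** *$\mathscr L(P)$ is TCP, and its vertices have degree 12, 14 or 15.*

*Proof.* Appendix B checks that $\mathscr L(P)$ is simplicial. It has four kinds of edges. An *axis* joins two centers and has valence $q$. A *spoke* joins a center to a vertex of its antiprism and has valence $3+2=5$.

A *lateral* edge corresponds to a vertex of $Q$. Each large face there contributes two tetrahedra, and each other face contributes one. A *horizontal* edge corresponds to an edge of $Q$, where opposite sides of a quadrilateral give the same edge. Counting both adjacent slabs, each large face contributes three tetrahedra, and each other face contributes two. This gives the following valences.

| Edge | Position in $Q$ | Valence |
|---|---|---|
| lateral | end of a bridge | $2+2+1=5$ |
| lateral | corner of a quadrilateral | $2+1+1+1=5$ |
| lateral | identified tips | $2+2+1+1=6$ |
| horizontal | between a small triangle and a large face | $2+3=5$ |
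| horizontal | bridge | $3+3=6$ |
| horizontal | side of a quadrilateral | $2+2+2=6$ |

A triangle containing a center has two spokes. A horizontal triangle has at most one edge coming from a quadrilateral. Every other triangle corresponds to an edge of $Q$ together with its two ends. If that edge is a bridge or a side of a quadrilateral, both ends give valence five. Otherwise the edge itself gives valence five, and at most one end is an identified tip, because walls occur only between squares. So no triangle has two edges of valence six.

By Euler's formula, each vertex lies on twelve edges of valence five. It remains to count the edges of valence six. A center lies on zero or two, a collapsed bridge on none, and the collapsed small triangle of a triangular tile on three. A collapsed small triangle of a square tile lies on three if it points at a wall, and on two otherwise. ∎

### 5.2 Three patterns

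**The flat pattern.** Let $P_2$ be the square tiling with vertex set $(0,2)+4\mathbb Z^2$. Color the sides of direction $x$ by $0$ and those of direction $y$ by $1$. Then $\mathscr L(P_2)$ is the classical A15 triangulation $\mathscr A$ of $\mathbb R^3$ [7, 16]. It is invariant under the reflections in the planes $x,y,z\in2\mathbb Z$ and under cyclic permutation of the coordinates; see Appendix C.

**The conical patterns.** The half-plane $x\ge0$ is a union of tiles of $P_2$, and the origin is the midpoint of a boundary edge. Gluing $j$ copies cyclically along their boundary rays gives $C_j$. For $j\in\{1,3\}$ we leave a few central boundary edges unglued and fill the resulting hole with triangles of color $1$.

- For $j=3$, leave the central edge of each half-plane unglued. Fill the hole with one triangle.
- For $j=1$, leave the seven central edges unglued. The hole is a heptagon $u_0\dots u_6$, where the glued ray starts at $u_0$. Add the triangle $u_6u_0u_1$, and cone the hexagon $u_1\dots u_6$ from a new vertex.

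On each glued ray, the first edge lies in two squares, which form a domino. Exchange the colors $0$ and $1$ in these two squares. The dominoes are disjoint, and the walls are exactly their boundary edges. Call the result $P_j$.

At the start of a glued ray, $(a,b,c)=(1,4,2)$. At the other vertices of a domino it is $(0,4,2)$. All remaining vertices have type $(0,4,0)$, $(2,2,0)$, $(3,2,0)$ or $(6,0,0)$. In each case (1) holds, and every wall lies between squares.

Thus $P_j$ is a pattern. It agrees with the square tiling of $C_j$ outside a bounded set. It is also invariant under the direction-preserving isometries of $C_j$, which form a dihedral group of order $2j$.

### 5.3 The proofs of Theorems 15 and 1

*Proof of Theorem 15.* Fix a radius $r$ much larger than the modified regions of $P_1$ and $P_3$. Subdivide every cube by a fixed large factor, and rescale so that the new cubes have side length four. The $10r$-neighborhoods of the singular curves are then disjoint embedded tubes, and every ball of radius $10r$ is isometric to a ball in some $C_j\times\mathbb R$.

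Identify each cube with $[0,4]^3$, preserving directions. The transition maps are symmetries of $\mathscr A$. Hence the traces of $\mathscr A$ on the cubes fit together into a triangulation away from the singular curves.

Let $U$ be the $r$-neighborhood of a singular curve of angle $j\pi$. By the cyclic symmetry of $\mathscr A$, we may assume that the curve has direction $z$. Then $U$ is the quotient of a solid cylinder in $C_j\times\mathbb R$ by a map
$$\phi(p,z)=(g(p),z+4\ell),$$
where $g$ is a direction-preserving isometry and $\ell$ is a positive integer.

Near the boundary of this cylinder, our triangulation coincides with $\mathscr L(P_j)$. The map $\phi$ acts on $\mathscr L(P_j)$, because $g$ preserves $P_j$. Let $U'$ be the quotient by $\phi$ of the part of $\mathscr L(P_j)$ enclosed by that boundary. Replace $U$ by $U'$.

The horizontal levels of $\mathscr L(P_j)\cong\mathbb R^2\times\mathbb R$ are planes. So a meridian of $U$ bounds a level disk in $U'$, and cutting along this disk leaves a ball. The identity of $\partial U$ therefore extends first over a meridian disk and then to a homeomorphism $U\to U'$. The replacement does not change the manifold.

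After doing this for all singular curves, we have a triangulation that agrees with some $\mathscr L(P_j)$ on a large neighborhood of each vertex. By Lemma 16 it is simplicial and TCP, with the stated degrees. Each tube is replaced in pieces of bounded size, one for each singular edge. This gives locality and the running time. ∎

*Proof of Theorem 1.* Apply Theorems 7, 10 and 15 in turn. The first gives size $O(n)$ and treewidth $O(w+1)$. The other two preserve these bounds by locality. ∎

## 6 Retriangulating without a tree decomposition

We follow [8, 10] in triangulating the spine, but use several rings in each polygon instead of iterating the whole construction.

*Proof of Theorem 3.* Start with the boundary cycle of a polygon of the spine. While the current cycle has more than nine edges, group its edges into consecutive pairs, with at most one single edge left over. Cone each group from a new vertex, and join the new vertices in an inner cycle. This triangulates an annulus in which outer vertices lie in at most three triangles and inner vertices in at most four. Cone off the last cycle. The cycle lengths decrease geometrically, so each polygon has $O(\log 2\Delta)$ cycles and the spine has $O(n)$ triangles.

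Orient the cycles of each polygon consistently, and define footprints in $\Gamma(\mathscr T)$ as follows. An original vertex is its own footprint. A vertex on an inner cycle gets the union of the footprints of the initial vertices of the edges in its group. The center gets the whole boundary. On each cycle, the footprints come from a partition of the polygon's corners into intervals. Adjacent vertices get overlapping or consecutive intervals. A node of $\Gamma(\mathscr T)$ occurs as a corner six times, so the congestion is $O(\log 2\Delta)$.

(a) Cone off each ball. Edges of the spine have valence four or six. An edge from a cone point has valence equal to the degree of its other end in the boundary sphere. This degree is at most $3\cdot3$ at an original vertex, at most $3+4$ on an inner cycle, and at most nine at a center. Give each tetrahedron the union of the footprints of its three vertices in the spine, and apply Lemma 5.

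(b) Instead, subdivide the triangulated spine barycentrically twice. Its 1-skeleton still has treewidth $O((t+1)\log 2\Delta)$. Fill the balls by Lemma 9, which by Lemma 5 costs a further factor $O(\log 2n)$. Subdivide twice more, and apply Theorems 10 and 15. ∎

## A The proof of Lemma 6

Let the sphere have $m$ vertices. Call a vertex *heavy* if its degree is at least 144. The number $h$ of heavy vertices is at most $6m/144=m/24$. Call a non-heavy vertex *stuck* if all its contractible edges lead to heavy vertices. By the edge bound for bipartite planar graphs, at most $2h$ stuck vertices have three or more heavy neighbors.

Let $v$ be stuck with at most two heavy neighbors. A *chord* is an edge joining nonconsecutive vertices of the link of $v$. The edge $vu$ is contractible exactly when $u$ lies on no chord. Since $v$ has at least three neighbors, there must be a chord $ab$.

Chords do not cross. Considering an innermost chord on each side of $ab$, we find a vertex on no chord in each of the two open arcs of the link between $a$ and $b$. These two vertices $u,u'$ are the heavy neighbors of $v$. The cycle $vab$ separates them, so they have at most three common neighbors.

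The pairs $uu'$ arising in this way form a simple planar graph on the heavy vertices. There are thus at most $3h$ such pairs, and at most $9h$ such vertices $v$. Altogether, at most $h+2h+9h\le m/2$ vertices are heavy or stuck. ∎

## B Completion of the proof of Lemma 16

We check that $\mathscr L(P)$ is simplicial. Call small triangles and bridges *atoms*. The vertices at an even height correspond to the atoms of one color, and those at an odd height to the large faces.

Two atoms meet in at most one point, and an atom has at most one side on any large face. So there are no loops, and axes, spokes and lateral edges are determined by their ends.

Two horizontal edges with the same ends would give a closed chain of four atoms. A closed chain that is not contained in one tile passes through at least three tiles. It uses at least two atoms per tile, counting each bridge as one half on either side. Hence a closed chain of four atoms surrounds a quadrilateral, and there the two horizontal edges coincide.

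A triangle containing a center is determined by that center and the opposite edge. Any other triangle is determined by its edges, since it corresponds to an edge or a small triangle of the simple graph $Q$. Finally, two tetrahedra with the same four triangles would form a closed component of $\mathscr L(P)\cong\mathbb R^3$, which is impossible. ∎

## C The symmetries of the A15 triangulation

Let $G$ be generated by the reflections in the planes $x,y,z\in2\mathbb Z$. The vertices of $\mathscr A$ are the $G$-orbits of
$$O=(0,0,0),\quad O'=(2,2,2),\quad X=(1,0,2),\quad Y=(2,1,0),\quad Z=(0,2,1).$$
Put $X^\pm=X\pm(2,0,0)$, $Y^\pm=Y\pm(0,2,0)$ and $Z^\pm=Z\pm(0,0,2)$.

Over the tile of $P_2$ centered at $(2,0)$, the quadrilateral gives the tetrahedron $XX^+YY^-$. Up to $G$, the small triangles give $OYY^-X$ and $O'XX^+Y$. The antiprism centered at $Z$ has lateral zigzag $\dots,X^-,O,X,Y,O',Y^+,\dots$. Adding the cones over its lateral triangles and the tetrahedra around the axes $ZZ^\pm$, we obtain all $G$-orbits of tetrahedra:
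$$\begin{gathered}
OXYZ,\qquad O'XYZ,\\
XX^+YY^-,\qquad YY^+ZZ^-,\qquad ZZ^+XX^-,\\
OYY^-X,\qquad OZZ^-Y,\qquad OXX^-Z,\\
O'XX^+Y,\qquad O'YY^+Z,\qquad O'ZZ^+X.
\end{gathered}$$
The map $(x,y,z)\mapsto(z,x,y)$ normalizes $G$, fixes $O$ and $O'$, and sends $X\mapsto Y\mapsto Z\mapsto X$, preserving superscripts. It preserves each row of the list, so it is a symmetry of $\mathscr A$.
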